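\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\PFin}{\mathrm{PFin}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon_0}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cb}{cb}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Sheaves on light profinite sets need not be hypersheaves}
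\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the $\infty$-topos of sheaves on light profinite sets is not hypercomplete, and the same for profinite sets of weight less than any uncountable cardinal. On the light site, hypercompletion preserves the sections of all sheaves over $S$ exactly when $S$ is homeomorphic to an ordinal smaller than $\eps$.
\end{abstract}
\maketitle

\section{Introduction}
Faithfully flat descent can be strengthened in two directions. One can ask that a cover be \emph{descendable} in the sense of Mathew \cite{Mathew} and Balmer \cite{Balmer}, or one can ask for descent along all hypercovers and not only along \v Cech nerves. Both questions already make sense for Boolean rings, where a faithfully flat map is a surjection of profinite sets. For an uncountable cardinal $\kappa$, let $\PFin_\kappa$ be the site of profinite sets of weight $<\kappa$. The hypercomplete objects of $\Shv(\PFin_\kappa)$ are the $\kappa$-condensed anima. The case $\kappa=\aleph_1$ of countable Boolean rings, or \emph{light} profinite sets, is the basis of the theory of analytic stacks of Clausen and Scholze; see \cite{RC}.

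The first question is a matter of cardinality. Faithfully flat maps out of a ring of cardinality $<\aleph_\omega$ are descendable \cite[Prop.~3.32]{Mathew}. Zelich \cite{Zelich} used the Erd\H os--Rado theorem to find a non-descendable one over a very large ring, and Aoki \cite{Aoki} found one between Boolean rings of cardinality $\aleph_\omega$. These constructions need an infinite sequence of cardinals, and the light site does not see them: there, linear categories even satisfy hyperdescent \cite[\S3.3]{Aoki}. The familiar failures of hyperdescent, on the Hilbert cube and on $B\mathbb Z_p$ \cite[6.5.4.8, 7.2.2.31]{HTT}, also disappear on a profinite cover.

Whether $\Shv(\PFin_\kappa)$ is hypercomplete is an open problem\footnote{See \cite[\S3.3]{Aoki}, where it is called fundamental and is stated for every $\kappa>\aleph_0$. The hypercompletion is Postnikov complete by \cite{MR}.}. We answer it in the negative, with one light example that works for all $\kappa$. As usual, $\eps$ is the least ordinal $\alpha$ with $\omega^\alpha=\alpha$. It is countable, and ordinals carry the order topology.

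\begin{theorem}[See \ref{cor:counter}]\label{intro1}
Let $\kappa$ be any uncountable cardinal. Then $\Shv(\PFin_\kappa)$ is not hypercomplete. In fact, for every nonzero commutative ring $R$ there is a sheaf $F$ of complexes of $R$-modules on $\PFin_\kappa$ whose homology sheaves all vanish, but with $F(\eps+1)\not\simeq0$.
\end{theorem}

On the light site we determine exactly where this happens. The ordinal $\eps$ plays the role for hyperdescent that $\aleph_\omega$ plays for descendability.

\begin{theorem}[See \ref{thm:threshold}]\label{intro2}
Let $S$ be a light profinite set. The map $G(S)\to G^{\mathrm{hyp}}(S)$ is an equivalence for every $G\in\Shv(\PFin_{\aleph_1})$ if and only if $S$ is homeomorphic to an ordinal smaller than $\eps$.
\end{theorem}

We draw two consequences. The pro-\'etale $\infty$-topos of a nonzero ring is never hypercomplete (Corollary~\ref{cor:proet}). Also, the free light condensed abelian group on the Cantor set has infinite projective dimension (Corollary~\ref{cor:ext}). It was known to have some nonzero higher $\Ext$ group, in contrast to the free group on $\N\cup\{\infty\}$; see \cite[Appendix to Lecture III]{CS} and \cite[\S3.1]{BHK}.

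To prove Theorem~\ref{intro1}, we attach to a locally trivial class a sequence of spheres, each with two cells in every dimension. If sheafification kills the class, then one of these spheres bounds. We prevent this by a Ramsey-theoretic construction on countable trees, in which each extra dimension exponentiates the rank of the tree. For Theorem~\ref{intro2} we go the other way, and show that \v Cech descent allows one to take the logarithm of the Cantor--Bendixson rank.

Several ideas are borrowed. The pattern of hemispheres goes back to an example of Dugger, Hollander and Isaksen \cite[Appendix A]{DHI}. Our operation on trees is modelled on the stepping-up lemma of Erd\H os, Hajnal and Rado \cite{EHR}, and the appearance of $\eps$ in Ramsey theory is familiar from \cite{KS}. Open maps onto trees are used as in \cite{MT}. Lemma~\ref{lem:nerve} follows the proof of Quillen's Theorem~A \cite{Quillen}, and Lemma~\ref{lem:corona} is a variant of the theorem of Gillman and Henriksen \cite{GH} on Stone--\v Cech remainders.

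\section{The counterexample}
\subsection{Preliminaries}
The following conventions are in force throughout.
\begin{enumerate}
\item[(i)] $\kappa$ is an uncountable cardinal. Covers in $\PFin_\kappa$ are finite jointly surjective families. A \emph{sheaf} is a presheaf that sends finite disjoint unions to products and satisfies \v Cech descent for surjections. Equivalently, it is local for covering sieves \cite[A.3.3.1]{SAG}. Sheafification is denoted by $L$, and $\Shv(\PFin_\kappa)$ consists of sheaves of spaces.
\item[(ii)] A map of sheaves of spaces is \emph{$\infty$-connective} if it and all its iterated diagonals are effective epimorphisms. The hypercompletion $G\to G^{\mathrm{hyp}}$ is $\infty$-connective, and $(-)^{\mathrm{hyp}}$ inverts all such maps \cite[\S\S6.5.1--6.5.2]{HTT}.
\item[(iii)] $R$ is a nonzero commutative ring. For a simplicial set $K$, we write $C_\bullet(K)$ for the normalized chains with coefficients in $R$, and $\widetilde C_\bullet(K)$ for the augmented complex, with $R$ in degree $-1$.
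\item[(iv)] $\beta W$ is the space of ultrafilters on the underlying \emph{set} of $W$, even when $W$ has a topology. It is a projective profinite set, and so are its clopen subsets. If $W$ is compact Hausdorff, taking limits gives a continuous surjection $\beta W\to W$.
\item[(v)] For a countable compact Hausdorff space $S$, we write $\cb(s)$ for the Cantor--Bendixson rank of a point, and $\cb(S)$ for the largest of these ranks.
\end{enumerate}

We also use the following classical facts; see \cite{MS} for the first and \cite[\S2.1]{RC} for the last.

\begin{theorem}\label{thm:classical}
A countable compact Hausdorff space $S$ with $\cb(S)=\gamma$ and with $m$ points of rank $\gamma$ is homeomorphic to $\omega^\gamma\cdot m+1$. An uncountable light profinite set contains a closed copy of every light profinite set. A nonempty closed subset of a light profinite set is a retract of it.
\end{theorem}

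Our first task is to find a way of showing that a class survives sheafification.

\begin{construction}\label{con:tower}
For $S\in\PFin_\kappa$, define profinite sets
\[S_0=S,\qquad T_i=\beta S_i,\qquad S_{i+1}=T_i\times_{S_i}T_i,\]
and let $p_+,p_-:S_{i+1}\to T_i$ be the projections.

These spaces need not lie in $\PFin_\kappa$. We extend a presheaf $M$ on $\PFin_\kappa$ to all profinite sets $Z$ by the filtered colimit $M(Z)=\varinjlim_{Z\to Y}M(Y)$, where $Y\in\PFin_\kappa$. A representable presheaf extends to the representable presheaf. If $M$ is a presheaf of $R$-modules, let $M^\sharp(Z)$ be the global sections of the sheaf on the topological space $Z$ associated with $V\mapsto M(V)$, for $V\subset Z$ clopen. This is contravariant in $Z$. As a functor of $M$ it is exact and commutes with direct sums, because taking global sections on a profinite set has both properties. We apply it termwise to complexes.
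\end{construction}

\begin{proposition}\label{prop:criterion}
Let $F$ be a complex of presheaves of $R$-modules on $\PFin_\kappa$ such that every $F^\sharp(T_i)$ is acyclic. Let $\zeta_0\in F(S)$ be a cycle, and let $c_i\in F^\sharp(T_i)$ and $\zeta_{i+1}\in F^\sharp(S_{i+1})$ satisfy
\[\partial c_i=\zeta_i|_{T_i},\qquad \zeta_{i+1}=p_+^*c_i-p_-^*c_i\qquad(i\ge0).\]
If no $\zeta_n$ with $n\ge1$ is a boundary, then $\zeta_0$ has nonzero image in the homology of $(LF)(S)$.
\end{proposition}
\begin{proof}
For a complex of presheaves $G$, consider the maps
\[G^\sharp(S_i)\xrightarrow{\ \delta\ }G^\sharp(T_i)^2\xrightarrow{\ d\ }G^\sharp(S_{i+1}),\qquad \delta x=(x|_{T_i},x|_{T_i}),\quad d(x,y)=p_+^*x-p_-^*y.\]
We have $d\delta=0$. Let $\Phi_n(G)$ be the total complex of
\[G^\sharp(T_0)^2\xrightarrow{\delta d}G^\sharp(T_1)^2\xrightarrow{\delta d}\cdots\xrightarrow{\delta d}G^\sharp(T_{n-1})^2\xrightarrow{\ d\ }G^\sharp(S_n),\]
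placed in columns $0,\dots,n$. The identity on the columns before the $n$th, together with $\delta$ on the $n$th, is a chain map $\Phi_n(G)\to\Phi_{n+1}(G)$. Put $\Phi=\varinjlim\Phi_n$. Each $\Phi_n$ has finitely many columns, so it preserves quasi-isomorphisms, cones and direct sums. The same is then true of $\Phi$, which therefore defines a colimit-preserving functor from $D(R)$-valued presheaves to $D(R)$.

The kernel of $L$ is the localizing subcategory generated by the presheaves of modules $Q=R[Y]/R[\mathcal S]$, where $\mathcal S$ is a covering sieve of some $Y\in\PFin_\kappa$. By projectivity, every map from a clopen subset of $T_i$ to $Y$ factors locally through a member of $\mathcal S$. So $Q^\sharp(T_i)=0$. It follows that $\Phi_n(Q)=Q^\sharp(S_n)[-n]$ with zero transition maps, and $\Phi(Q)=0$. Hence $\Phi(F)\to\Phi(LF)$ is an equivalence, and the natural map $F(S)\to\Phi_0(F)\to\Phi(F)$ factors through $(LF)(S)$.

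By hypothesis, the inclusion of the last column $F^\sharp(S_n)[-n]\to\Phi_n(F)$ is a quasi-isomorphism. The total differential of $(c_n,c_n)$ shows that the image of $\zeta_n$ in $\Phi_{n+1}(F)$ is homologous to $\pm\zeta_{n+1}$. Thus $\zeta_0$ is nonzero in the homology of every $\Phi_n(F)$, and so in that of $\Phi(F)$.
\end{proof}

\subsection{Trees and stepping up}
A \emph{tree} is a countable poset $P$ with a least element $o$, in which the predecessors of each element form a finite chain and there is no infinite strictly increasing sequence. Any two elements have a meet $v\wedge w$. The immediate successors of $v$ are its \emph{children}. We put $\rk(v)=\sup(\rk(w)+1)$, the supremum being over the children of $v$, and $\rk(P)=\rk(o)$.

\begin{definition}
A \emph{$P$-space} is a topological space $W$ with a map $\nu:W\to P$ such that:
\begin{enumerate}
\item[(i)] $\nu^{-1}(P_{\ge v})$ is open for every $v$;
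\item[(ii)] $\nu^{-1}(o)\neq\emptyset$, and $\nu^{-1}(v)\subset\ol{\nu^{-1}(w)}$ whenever $v\le w$.
\end{enumerate}
It is enough to check the last inclusion when $w$ is a child of $v$.
\end{definition}

\begin{example}\label{ex:SP}
Let $S(P)$ be the set of finite sequences $((w_1,m_1),\dots,(w_k,m_k))$, where $m_i\in\N$ and each term of $o,w_1,\dots,w_k$ after the first is a child of the preceding one. Let $\nu$ send this sequence to $w_k$, and the empty sequence to $o$. Sending a sequence to the set of its initial segments embeds $S(P)$ in $\{0,1\}^{S(P)}$. The image is closed because $P$ has no infinite branch, so $S(P)$ is a countable profinite set.

The extensions of $s$ form a clopen neighbourhood of $s$. If $w$ is a child of $\nu(s)$, the extensions of $s$ by $(w,m)$ converge to $s$ as $m\to\infty$. Hence $S(P)$ is a $P$-space, and $\cb(s)\le\rk(\nu(s))$ by induction.
\end{example}

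\begin{construction}\label{con:plus}
Given a tree $P$, choose ordinals $\alpha_B<\gamma_B$ for $B\in P$ such that:
\begin{enumerate}
\item[(i)] $\alpha_B<\alpha_C<\gamma_C<\gamma_B$ whenever $B<C$;
\item[(ii)] $[\alpha_B,\gamma_B]$ and $[\alpha_C,\gamma_C]$ are disjoint whenever $B$ and $C$ are incomparable;
\item[(iii)] $\alpha_o=0$ and $\gamma_o\le\omega^{\rk(P)}$.
\end{enumerate}
This is possible by induction on the rank. Enumerate the children of $o$, and translate the intervals chosen for their subtrees so that they follow one another, starting at $1$. Let $\gamma_o$ be the least positive ordinal above all of them. Each child takes up a length smaller than $\omega^{\rk(P)}$, and (iii) follows.

Let $P^+$ be the set of finite sequences
\[v=((\xi_1,a_1),\dots,(\xi_k,a_k)),\qquad \gamma_o>\xi_1>\dots>\xi_k,\quad a_i\in\N,\]
where the $\xi_i$ are ordinals, ordered by extension. Put $|v|=\xi_k$, and $|v|=\gamma_o$ if $v$ is empty. Then $P^+$ is a tree with $\rk(v)=|v|$. In particular $\rk(P^+)\le\omega^{\rk(P)}$.

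Define a map of sets $\ell:P^+\to P$ by letting $\ell(v)$ be the largest $B$ with $\alpha_B<|v|\le\gamma_B$, and $\ell(v)=o$ if $|v|=0$. It need not be monotone. Note that $\ell(v)=B$ if $|v|=\gamma_B$. Finally, let $U(B,a)\subset P^+$ be the set of sequences that contain the term $(\alpha_B,a)$. These sets are upward closed, and $U(B,a)\cap U(B,b)=\emptyset$ for $a\ne b$.
\end{construction}

\begin{lemma}\label{lem:cut}
Suppose that $v\le w\le w'$ in $P^+$, with $|v|=\gamma_B$, $w\notin U(B,a)$ and $w'\in U(B,a)$. Then $\ell(w)\ge B$.
\end{lemma}
\begin{proof}
The sequence $w$ is an initial segment of $w'$ that stops before the term $(\alpha_B,a)$. Hence $\alpha_B<|w|\le|v|=\gamma_B$.
\end{proof}

For a topological space $W$ and a nonempty set $I$, let
\[W^{[I]}=\{(z,(t_i)_{i\in I})\in W\times(\beta W)^I:\text{every }t_i\text{ converges to }z\}.\]
This subspace is closed: if $t$ does not converge to $z$, some open neighbourhood of $z$ does not belong to $t$, and that is an open condition on $(z,t)$. Since $(\beta W)^I$ is compact, the projection $W^{[I]}\to W$ is a closed map with compact fibres. It is surjective, as one sees using principal ultrafilters. We write $W^{[2]}$ when $I=\{+,-\}$.

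\begin{definition}\label{def:good}
Let $W$ be a $P^+$-space. By induction on $\rk(B)$, define $G_B\subset W^{[2]}$ to be the set of $(z,t^+,t^-)$ such that:
\begin{enumerate}
\item[(i)] $|\nu(z)|=\gamma_B$;
\item[(ii)] for some $a\in\N$, the set $\nu^{-1}U(B,a)$ belongs to $t^+$ and not to $t^-$;
\item[(iii)] $(z,t^+,t^-)\in\ol{G_C}$ for every child $C$ of $B$.
\end{enumerate}
The $G_B$ are disjoint by (i). Let $W'$ be their union, and let $\nu':W'\to P$ take the value $B$ on $G_B$. Give $W'$ the topology generated by the subspace topology and the sets $\nu'^{-1}(P_{\ge B})$. The projection $W'\to W$ is continuous, and $\nu'(z,t^+,t^-)=\ell(\nu(z))$.
\end{definition}

\begin{proposition}[Stepping up]\label{prop:step}
If $W$ is a $P^+$-space, then $W'$ is a $P$-space.
\end{proposition}
\begin{proof}
By (iii), every neighbourhood in $W'$ of a point of $G_B$ meets $G_C$ for every child $C$ of $B$. So we only have to show that $G_o\neq\emptyset$.

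Write $W_\xi$ for the set of $z$ with $|\nu(z)|=\xi$, and define $W_{>\xi}$ similarly. Appending a term to a sequence shows that, for every $a$,
\[W_{>\xi}\subset\ol{\{z:\nu(z)\text{ ends with }(\xi,a)\}}\subset\ol{W_\xi}.\tag{$*$}\]
Say that $A\subset W^{[I]}$ \emph{covers} a subset of $W$ if its projection contains that subset. If $A$ is closed and covers $W_\xi$, then it covers $W_{>\xi}$ by $(*)$. Let $A(B)$ be the set of $(z,(t_i))\in A$ such that $(z,t_i,t_j)\in\ol{G_B}$ for all $i,j\in I$. It is closed if $A$ is.

\begin{claim}
For every $I$ and every closed $A\subset W^{[I]}$ that covers $W_{\alpha_B}$, the set $A(B)$ covers $W_{\gamma_B}$.
\end{claim}
\begin{proof}
We use induction on $\rk(B)$. Fix $z\in W_{\gamma_B}$.

For $a\in\N$, let $A_a\subset A$ be the closed subset where $\nu^{-1}U(B,a)$ belongs to every $t_i$. If $\nu(z')$ ends with $(\alpha_B,a)$, then $\nu^{-1}U(B,a)$ is an open neighbourhood of $z'$, so every point of $A$ over $z'$ lies in $A_a$. Such points exist by hypothesis. By $(*)$, $A_a$ covers $W_{>\alpha_B}$. Therefore so does the closed set
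\[A'=\{(z',(t_{i,a}))\in W^{[I\times\N]}:(z',(t_{i,a})_{i\in I})\in A_a\text{ for all }a\}.\]

Let $C_1,\dots,C_m$ be distinct children of $B$, numbered so that their intervals increase. Then
\[\alpha_B<\alpha_{C_1}<\gamma_{C_1}<\dots<\alpha_{C_m}<\gamma_{C_m}<\gamma_B.\]
Applying the induction hypothesis $m$ times, we find that $A'(C_1)\cdots(C_m)=\bigcap_kA'(C_k)$ covers $z$. The fibre of $A'$ over $z$ is compact, so it contains a point $(z,(t_{i,a}))$ that lies in $A'(C)$ for all children $C$ at once. For $a\ne b$ and any $i,j$, the triple $(z,t_{i,a},t_{j,b})$ now satisfies all three conditions of Definition~\ref{def:good}.

Take limits along a fixed nonprincipal ultrafilter on $\N$, and put $t_i=\lim_at_{i,a}$. Then $(z,(t_i))\in A$ because $A$ is closed, and
\[(z,t_i,t_j)=\lim_a\lim_b\,(z,t_{i,a},t_{j,b})\in\ol{G_B}.\qedhere\]
\end{proof}
Apply the claim with $B=o$, with $I$ a singleton and with $A=W^{[I]}$. Since $W_{\gamma_o}$ is nonempty, so is $G_o$.
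\end{proof}

\subsection{Spheres and hypercompleteness}
Let $Q_1$ be the tree consisting of a root and a leaf for each $a\in\N$, and put $Q_{m+1}=Q_m^+$. By Construction~\ref{con:plus}, all the $Q_m$ have rank $<\eps$.

Consider the first-order structure whose sorts are the $Q_m$, with their orders, the maps $\ell$, a predicate for each set $U(B,a)$, and a constant for each element. It has countably many definable sets. For a definable set $D$, let $\ol D$ be the Stone space of the Boolean algebra of its definable subsets. This is a light profinite set containing $D$ as a dense discrete subset. A definable subset $D'\subset D$ gives a clopen subset $\ol{D'}\subset\ol D$, compatibly with Boolean operations. Definable maps extend uniquely to continuous maps, and identities between them persist.

We apply this to the nerves of our trees and their subtrees. Let $N_r(P)$ be the set of chains $v_0\le\dots\le v_r$ in $P$. Then $\ol N_\bullet(P)$ is a simplicial light profinite set.

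\begin{construction}\label{con:X}
For $P=Q_n$, let
\[X^n_r=\{(s,\sigma)\in S(P)\times\ol N_r(P):\sigma\in\ol N_r(P_{\ge\nu(s)})\}.\]
This is closed, since $\nu(s')\ge\nu(s)$ for $s'$ near $s$. Let $S$ and $X_r$ be the one-point compactifications of $\coprod_{n\ge1}S(Q_n)$ and $\coprod_{n\ge1}X^n_r$. Then $X_\bullet$ is a simplicial light profinite set over $S$. By Example~\ref{ex:SP} and Theorem~\ref{thm:classical}, $S$ is homeomorphic to an ordinal $\le\eps+1$.

For a topological space $V$ over $S$, let $X(V)$ be the simplicial set of continuous maps $V\to X_\bullet$ over $S$. Define a complex of presheaves on $\PFin_\kappa$ by
\[F(Z)=\bigoplus_{Z\to S}\widetilde C_\bullet(X(Z)).\]
Its terms are cokernels of maps between finite sums of free presheaves on representables, so the same formula describes its extension to all profinite sets.
\end{construction}

Every fibre $X_s$ has an extra degeneracy $h_s$, and hence a map $\Delta^0*X_s\to X_s$ extending the identity. Indeed, $X_\infty$ is a point, and for $s\ne\infty$ we take the continuous extension of
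\[(v_0,\dots,v_r)\longmapsto(\nu(s),v_0,\dots,v_r).\]
These maps do not vary continuously with $s$.

\begin{lemma}\label{lem:connective}
The map $|X_\bullet|\to S$ is $\infty$-connective in $\Shv(\PFin_\kappa)$, and the homology sheaves of $F$ vanish. For every set $E$ and continuous map $\beta E\to S$, the simplicial set $X(\beta E)$ has an extra degeneracy $h$ that is given by the $h_s$ at the points of $E$.
\end{lemma}
\begin{proof}
Let $Z\to S$ be a map in $\PFin_\kappa$, and let $K\to X(Z)$ be a map from a finite, possibly empty, simplicial set. Consider the pairs consisting of a point $z\in Z$, lying over $s$ say, and an extension of $K\to X_s$ to $\Delta^0*K$. They form a closed subset $Z'$ of the product of $Z$ with finitely many $X_r$. The map $Z'\to Z$ is surjective because of the $h_s$, and $K\to X(Z')$ extends to the cone. So the simplicial presheaf $X$ over $S$ is locally nonempty, and all its homotopy and reduced homology classes vanish locally. This proves the first sentence.

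For the second, given $\sigma:\beta E\to X_r$, define $h\sigma$ on $E$ using the $h_s$ and extend it continuously. The required identities hold on the dense subset $E$, hence everywhere.
\end{proof}

\begin{construction}\label{con:spheres}
Form the spaces $S_i$ and $T_i$ of Construction~\ref{con:tower}. Starting from $\zeta_0=1\in\widetilde C_{-1}(X(S))$, put
\[c_i=h(\zeta_i|_{T_i}),\qquad \zeta_{i+1}=p_+^*c_i-p_-^*c_i.\]
Since $\partial h+h\partial=\mathrm{id}$, induction shows that $\zeta_i$ is a cycle and $\partial c_i=\zeta_i|_{T_i}$.

These cycles are spheres. Order $\Sigma_{j,n}=\{j,\dots,n-1\}\times\{+,-\}$ by $(i',e')<(i,e)$ if and only if $i'>i$. Its nerve is a sphere with fundamental cycle
\[\omega_{j,n}=\sum_{e_j,\dots,e_{n-1}}e_j\cdots e_{n-1}\,[(n-1,e_{n-1}),\dots,(j,e_j)].\]
The nerve of $\Sigma_{0,n+1}$ is the union of two cones on the nerve of $\Sigma_{0,n}$. We define $u_n:N\Sigma_{0,n}\to X(S_n)$ inductively: pull $u_n$ back to $T_n$, extend it to the cone using $h$, and take the pullbacks along $p_+$ and $p_-$ to define $u_{n+1}$ on the two cones. Then $\zeta_n=u_{n*}\omega_{0,n}$.
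\end{construction}

The counterexample rests on the next theorem.

\begin{theorem}\label{thm:main}
For every $n\ge1$ there is a point of $S_n$ such that, for each neighbourhood $V$ of that point, $\zeta_n$ is not a boundary in $C_\bullet(X(V))$.
\end{theorem}

The proof will lower the dimension of a chain by cutting it, and then transport it along $\ell$. Since $\ell$ is not monotone, the transport requires a barycentric subdivision. For a tree $P=Q_m$ and a space $V$, write $K_P(V)$ for the simplicial set of continuous maps $V\to\ol N_\bullet(P)$. For a permutation $\pi$ of $\{0,\dots,r\}$, define $\rho_\pi:N_r(P^+)\to N_r(P)$ by
\[\rho_\pi(v_0,\dots,v_r)=(m_0,\dots,m_r),\qquad m_k=\ell(v_{\pi(k)})\wedge\dots\wedge\ell(v_{\pi(r)}).\]
This map is definable, so it acts on $K_{P^+}(V)_r$ by composition.

\begin{lemma}\label{lem:chain}
\leavevmode
\begin{enumerate}
\item[(i)] $\rho=\sum_\pi\sgn(\pi)\rho_\pi$ is a chain map $C_\bullet(K_{P^+}(V))\to C_\bullet(K_P(V))$. If a simplex $\sigma$ takes values in the closure of the set of chains on which $\ell$ is monotone, then $\rho\sigma=\ell\circ\sigma$.
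\item[(ii)] Let $K$ be a simplicial set and $f:K_0\to R$ a function. For $\sigma\in K_r$ with vertices $\sigma_0,\dots,\sigma_r$, put $\iota_f(\sigma)=(f(\sigma_r)-f(\sigma_{r-1}))\,d_r\sigma$. This defines $\iota_f:C_r(K)\to C_{r-1}(K)$ for $r\ge1$, and $\partial\iota_f=\iota_f\partial$ for $r\ge2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $k\ge1$, the map $d_k\rho_\pi$ is unchanged when the values $\pi(k-1)$ and $\pi(k)$ are exchanged, so these terms cancel in $\partial\rho$. Also $d_0\rho_\pi=\rho_{\pi'}d_{\pi(0)}$, where $\pi'$ is the permutation obtained by deleting $\pi(0)$, and $\sgn(\pi)=(-1)^{\pi(0)}\sgn(\pi')$. Hence $\partial\rho=\rho\partial$. On a degenerate simplex the terms of $\rho$ cancel in pairs, by exchanging the two repeated vertices. Where $\ell$ is monotone, $\rho_\pi$ is $\ell$ followed by the simplicial operator $k\mapsto\min\{\pi(k),\dots,\pi(r)\}$. This operator is injective only for $\pi=\mathrm{id}$, so the other terms are degenerate.

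(ii) If $\sigma$ is degenerate, then either $d_r\sigma$ is degenerate or its coefficient vanishes. Both $\partial\iota_f\sigma$ and $\iota_f\partial\sigma$ expand to $(f(\sigma_r)-f(\sigma_{r-1}))\,\partial d_r\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $n$, and drop it from the notation $\Sigma_{j,n}$ and $\omega_{j,n}$. Put $P_j=Q_{n-j}$ for $0\le j\le n-1$, so that $P_j=P_{j+1}^+$ and $P_{n-1}=Q_1$. Let $W_0=S(P_0)$ and $W_{j+1}=W_j'$ for $j\le n-2$. By Proposition~\ref{prop:step}, $W_j$ is a $P_j$-space; call its structure map $\nu_j$. Finally let $W_n=W_{n-1}^{[2]}$.

Let $g_0:W_0\to S$ be the inclusion, and define continuous maps $g_j:W_j\to S_j$ by
\[g_{j+1}(z,t^+,t^-)=(g_{j*}t^+,g_{j*}t^-)\in\beta S_j\times_{S_j}\beta S_j.\]
They commute with the projections. A point $y\in W_i$ determines, for each $j<i$, a point $z_j(y)\in W_j$ and two ultrafilters $t_j^\pm(y)$ on $W_j$ converging to it. We write $\nu_j(y)$ for $\nu_j(z_j(y))$. Note that $\nu_{j+1}=\ell\nu_j$ wherever both are defined. Pulling $u_n$ back along $g_n$ gives a simplicial map $u^0:N\Sigma_0\to K_{P_0}(W_n)$.

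\begin{claim}\label{claim:sphere}
There are simplicial maps $u^j:N\Sigma_j\to K_{P_j}(W_n)$ for $0\le j\le n-1$ such that:
\begin{enumerate}
\item[(a)] the vertex $u^j(j,\pm)$ has the value $\lim_{z\to t_j^\pm(y)}\nu_j(z)$ at $y$;
\item[(b)] $\rho(u^j_*\omega_{j+1})=u^{j+1}_*\omega_{j+1}$ for $j\le n-2$.
\end{enumerate}
\end{claim}
\begin{proof}
By the definition of $h$, the vertex $u^0(i,e)$ has the value $\lim_{z\to t_i^e(y)}\nu_0(z)$ at $y$. For $i'>i$, the image under $u^0$ of the edge from $(i',e')$ to $(i,e)$ has the value
\[\lim_{z'\to t_{i'}^{e'}(y)}\ \lim_{z\to t_i^e(z')}\ (\nu_0(z'),\nu_0(z)).\]
The ultrafilter $t_i^e(z')$ converges to $z_i(z')$, and the projections $W_i\to W_j$ are continuous. So almost all $z$ in the inner limit satisfy $\nu_j(z')\le\nu_j(z)$ for all $j\le i$.

Let $D_j\subset N_\bullet(P_0)$ be the simplicial subset of chains on which $\ell,\ell^2,\dots,\ell^j$ are all monotone. Membership in $D_j$, and so in $\ol{D_j}$, can be tested on edges. We have just seen that the edge above takes values in $\ol{D_i}$. Hence all simplices of $u^0(N\Sigma_j)$ take values in $\ol{D_j}$, and we can put $u^j=\ell^j\circ u^0$. Part (a) follows from the formula for the vertices, and (b) from Lemma~\ref{lem:chain}(i).
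\end{proof}

Next we choose the point. Pick $z\in W_{n-1}$ lying over the root of $Q_1$. For each leaf $a\in\N$, pick an ultrafilter $t_a$ that converges to $z$ and contains $\nu_{n-1}^{-1}(a)$. Let $t=\lim_at_a$ along a nonprincipal ultrafilter on $\N$, and put $p=(z,t,t)\in W_n$. Every neighbourhood of $p$ contains points $q$ and $q'$ such that
\[\nu_{n-1}(q)\text{ is a leaf},\qquad q'=(z,t_a,t_b)\text{ with }a\ne b.\tag{$**$}\]
Indeed, a basic neighbourhood of $p$ is given by an open set $O\ni z$ and a set $E\in t$ that is required to belong to both ultrafilters. We have $E\in t_a$ for infinitely many $a$, which gives $q'$. The set of points of $O\cap E$ lying over leaves belongs to $t$, so it is nonempty. Any such point, with its principal ultrafilter taken twice, gives $q$.

Suppose that $\zeta_n$ is a boundary on a neighbourhood of $g_n(p)$. Pulling back, we get a neighbourhood $V\subset W_n$ of $p$ and a chain $c^0\in C_n(K_{P_0}(V))$ with $\partial c^0=u^0_*\omega_0$. Moreover $c^0$ is a linear combination of a finite set $\mathcal E_0$ of simplices $\sigma$ such that
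\[\sigma(y)\in\ol N_n((P_0)_{\ge\nu_0(y)})\qquad\text{for all }y\in V.\]
Define finite sets of simplices $\mathcal E_j\subset K_{P_j}(V)_{n-j}$ by letting $\mathcal E_{j+1}$ consist of all $\rho_\pi d_{n-j}\sigma$ with $\sigma\in\mathcal E_j$. Then $\mathcal E_{n-1}$ consists of edges. Let $\Delta\subset N_1(Q_1)$ be the set of constant edges. Since $\ol\Delta$ is clopen, we can choose $q,q'\in V$ as in $(**)$ so close to $p$ that
\[\sigma(q)\in\ol\Delta\iff\sigma(q')\in\ol\Delta\qquad\text{for all }\sigma\in\mathcal E_{n-1}.\tag{$\dagger$}\]

\begin{claim}
For $0\le j\le n-1$ there is a chain $c^j$ with $\partial c^j=u^j_*\omega_j$ which is a linear combination of simplices $\sigma\in\mathcal E_j$ satisfying $\sigma(q)\in\ol N_{n-j}((P_j)_{\ge\nu_j(q)})$.
\end{claim}
\begin{proof}
Suppose that $c^j$ is given, with $j\le n-2$, and put $B=\nu_{j+1}(q)$. The triple $(z_j(q),t_j^+(q),t_j^-(q))$ lies in $G_B$. Thus $|\nu_j(q)|=\gamma_B$, and there is a set $U=U(B,a')\subset P_j$ whose preimage belongs to $t_j^+(q)$ and not to $t_j^-(q)$. For a vertex $x$ of $K_{P_j}(V)$, put $f(x)=1$ if $x(q)\in\ol U$, and $f(x)=0$ otherwise. Define
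\[c^{j+1}=\rho\,\iota_f\,c^j.\]
By Claim~\ref{claim:sphere}(a), $f(u^j(j,+))-f(u^j(j,-))=1$. Summing over $e_j$ in the formula for $\omega_j$ gives $\iota_f(u^j_*\omega_j)=u^j_*\omega_{j+1}$. Lemma~\ref{lem:chain} and Claim~\ref{claim:sphere}(b) now give $\partial c^{j+1}=u^{j+1}_*\omega_{j+1}$.

Let $r=n-j$, and let $\sigma$ be one of the simplices of $c^j$ with $f(\sigma_r)\ne f(\sigma_{r-1})$. Since $U$ is upward closed, $\sigma(q)$ lies in the closure of the set of chains
\[\nu_j(q)\le v_0\le\dots\le v_r\qquad\text{with }v_{r-1}\notin U\text{ and }v_r\in U.\]
For such a chain, Lemma~\ref{lem:cut} gives $\ell(v_k)\ge B$ for all $k\le r-1$. So every $\rho_\pi d_r$ sends it to a chain in $(P_{j+1})_{\ge B}$. The condition on the simplices of $c^{j+1}$ follows by continuity.
\end{proof}

Take $j=n-1$. Since $\nu_{n-1}(q)$ is a leaf, every edge of $c^{n-1}$ has its value at $q$ in $\ol\Delta$. By $(\dagger)$ the same holds at $q'$, so the two endpoints of every edge agree at $q'$. Evaluating
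\[\partial c^{n-1}=u^{n-1}(n-1,+)-u^{n-1}(n-1,-)\]
at $q'$ and using Claim~\ref{claim:sphere}(a), we obtain $0=[a]-[b]$ in the free $R$-module on $\ol{Q_1}$. This is absurd, because $a\ne b$ and $R\ne0$.
\end{proof}

\begin{corollary}\label{cor:counter}
The homology sheaves of $LF$ vanish, but $\zeta_0$ is nonzero in $H_{-1}((LF)(S))$. The $\infty$-connective map $|X_\bullet|\to S$ has no section in $\Shv(\PFin_\kappa)$, so this $\infty$-topos is not hypercomplete.

More generally, let $S'$ be a light profinite set that is not homeomorphic to an ordinal $<\eps$. Then $(LF)(S')\not\simeq0$, and some $\infty$-connective map to $S'$ has no section.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:connective}, the homology sheaves vanish and $F(V)$ is acyclic for every clopen $V\subset T_i$. Hence $F^\sharp(T_i)$ is acyclic. If $\zeta_n$ were a boundary in $F^\sharp(S_n)$, it would be a boundary in $F(V)$ for some clopen neighbourhood $V$ of any given point. Projecting to the summand indexed by the structure map $V\to S$ would contradict Theorem~\ref{thm:main}. So Proposition~\ref{prop:criterion} applies.

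There is a cofibre sequence $R[|X_\bullet|]\to R[S]\to LF[1]$ of sheaves of complexes, and the second map is the class of $\zeta_0$. As this class is nonzero, the first map has no section. Then neither does $|X_\bullet|\to S$.

By Theorem~\ref{thm:classical}, $S'$ contains a closed copy of $\eps+1$, and hence of $S$, and there is a retraction $S'\to S$. So $(LF)(S)$ is a summand of $(LF)(S')$. A section of $|X_\bullet|\times_SS'\to S'$ would restrict to a section over $S$.
\end{proof}

\begin{corollary}\label{cor:ext}
Let $S'$ be as in Corollary~\ref{cor:counter}, for instance $\eps+1$ or the Cantor set. For every $n\ge1$ there is a sheaf of $R$-modules $M_n$ on $\PFin_\kappa$ with $\Ext^n(R[S'],M_n)\ne0$.
\end{corollary}
\begin{proof}
Since $R[S]$ is a summand of $R[S']$, we may take $S'=S$. The termwise sheafification of $F$ is an exact complex $\dots\to C_1\to C_0\to R[S]\to0$. Let $M_n$ be the kernel of the map out of $C_{n-1}$, and let $C_{<n}$ be the complex $C_{n-1}\to\dots\to C_0$. We have a triangle
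\[M_n[n-1]\to C_{<n}\to R[S]\to M_n[n].\]
If its last map were zero, $C_{<n}\to R[S]$ would have a section in the derived category of sheaves of $R$-modules. On bounded objects, that category embeds fully faithfully in the $\infty$-category of sheaves of complexes \cite[\S2.1.2]{SAG}. Composing the section with $C_{<n}\to R[|X_\bullet|]$ would then contradict Corollary~\ref{cor:counter}.
\end{proof}

\begin{corollary}\label{cor:proet}
Let $A$ be a nonzero commutative ring, and let $\kappa>|A|+\aleph_0$. Consider the affine pro-\'etale site \cite{BS} of spectra of ind-\'etale $A$-algebras of cardinality $<\kappa$, with finite jointly surjective families as covers. Its $\infty$-topos of sheaves is not hypercomplete.
\end{corollary}
\begin{proof}
Let $k$ be an algebraic closure of a residue field of $A$. Send a light profinite set $Z$ to the spectrum of the ring of locally constant functions $Z\to A$. Send an object $\Spec A'$ of the pro-\'etale site to the profinite set $\Spec(A'\otimes_Ak)$. Both functors preserve finite limits and covers, so they induce left exact colimit-preserving functors on sheaves. Their composite is the inclusion $\PFin_{\aleph_1}\to\PFin_\kappa$. The image of $|X_\bullet|\to S$ in pro-\'etale sheaves is therefore $\infty$-connective. It is not an equivalence, since its further image in $\Shv(\PFin_\kappa)$ is not one.
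\end{proof}

\section{The bound $\eps$ is optimal}
\subsection{F-spaces and nerves}
A profinite set is an \emph{F-space} if its Boolean algebra of clopen sets has countable interpolation: whenever $a^k\le b^l$ for all $k,l\in\N$, there is a $c$ with $a^k\le c\le b^l$ for all $k,l$. Finite sets, and finite disjoint unions of F-spaces, are F-spaces. We need two further standard properties.
\begin{enumerate}
\item[(i)] Closed subsets of F-spaces are F-spaces. Indeed, suppose the inequalities hold modulo an ideal. Replace $a^k$ by $a^k\wedge\bigwedge_{l<k}b^l$ and then $b^k$ by $b^k\vee\bigvee_{l\le k}a^l$, for $k=0,1,\dots$ in turn. The classes are unchanged, and the inequalities now hold exactly.
\item[(ii)] A map from an F-space lifts along any surjection of light profinite sets. Dually, we must extend a homomorphism $\phi$ along an inclusion of countable Boolean algebras. Adjoin the generators $x$ one at a time, and send $x$ to an element lying between all $\phi(a)$ and $\phi(b)$ with $a\le x\le b$.
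\end{enumerate}

Put $\mathfrak c=2^{\aleph_0}$. In this section all profinite sets have weight $\le\mathfrak c$. We extend sheaves on the light site to $\PFin_{\mathfrak c^+}$ by the filtered colimit of Construction~\ref{con:tower}.

\begin{lemma}\label{lem:extend}
The extension of a sheaf on the light site is a sheaf on $\PFin_{\mathfrak c^+}$. If $G\to G'$ is $\infty$-connective in $\Shv(\PFin_{\aleph_1})$ and $T$ is an F-space, then $G(T)\to G'(T)$ is an equivalence.
\end{lemma}
\begin{proof}
The first statement is in \cite[\S1.4]{BH}. Every finite disjoint union, and the \v Cech nerve of every surjection, is an $\aleph_1$-cofiltered limit of light ones. The extension turns such limits into $\aleph_1$-filtered colimits, which commute with countable limits of spaces.

The functor $G\mapsto G(T)$ preserves finite limits. By property (ii), it sends effective epimorphisms to maps that are surjective on $\pi_0$. So it sends $\infty$-connective maps to $\infty$-connective maps of spaces, which are equivalences.
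\end{proof}

\begin{lemma}\label{lem:corona}
Let $\mathcal A_m$, for $m\in\N$, be Boolean algebras with ideals $I_m$. If every $\mathcal A_m/I_m$ has countable interpolation, then so does $\prod_m\mathcal A_m/\bigoplus_mI_m$.
\end{lemma}
\begin{proof}
Suppose that $a^k\le b^l$ modulo $\bigoplus I_m$ for all $k,l$. For each $m$, choose $c_m\in\mathcal A_m$ with $a^k_m\le c_m\le b^l_m$ modulo $I_m$ for all $k,l$. Let $k(m)\le m$ be maximal such that $a^k_m\le b^l_m$ holds exactly for all $k,l<k(m)$. Then $k(m)\to\infty$. Replace $c_m$ by
\[\Bigl(c_m\vee\bigvee_{k<k(m)}a^k_m\Bigr)\wedge\bigwedge_{l<k(m)}b^l_m.\]
Its class modulo $I_m$ is unchanged, and each inequality $a^k_m\le c_m\le b^l_m$ now holds exactly for large $m$.
\end{proof}

Let $E\to Z$ be a map of profinite sets, and suppose the fibres carry partial orders whose graph is closed in $E\times_ZE$. We write $N_\bullet E\to Z$ for the fibrewise nerve, a simplicial profinite set.

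\begin{lemma}\label{lem:nerve}
Suppose that $E\to Z$ is surjective, that any two elements of a fibre have a common upper bound, and that the upper bounds of any element form a chain. Then $|N_\bullet E|\to Z$ is an equivalence in $\Shv(\PFin_{\mathfrak c^+})$.
\end{lemma}
\begin{proof}
The statement can be checked after pullback along the cover $E\to Z$, so we may assume that there is a section $c$.

Suppose first that the fibres are chains. The map $x\mapsto\max(x,c)$ is monotone. It is continuous because the closed sets $\{x\le c\}$ and $\{x\ge c\}$ cover $E$. For any $V\to Z$, the inequalities $x\le\max(x,c)\ge c$ contract the nerve of the poset of sections of $E$ over $V$. So the map is already an equivalence of presheaves.

In general, let $C=\{a\in E:a\ge c\}$, and form the bisimplicial profinite set
\[D_{p,q}=\{(e_0\le\dots\le e_p\le a_0\le\dots\le a_q):e_i\in E,\ a_j\in C\}.\]
For fixed $p$, the object $D_{p,\bullet}\to N_pE$ is the nerve of a family of nonempty chains, namely the common upper bounds of $e_p$ and $c$. It realizes to an equivalence by the first case. For fixed $q$, the object $D_{\bullet,q}\to N_qC$ is the nerve of a family of posets with the continuous greatest element $a_0$, so it also realizes to an equivalence. Since $C$ has the continuous least element $c$, we get $|N_\bullet E|\simeq|D|\simeq|N_\bullet C|\simeq Z$ over $Z$.
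\end{proof}

\subsection{Stepping down}
Say that a profinite set has \emph{height $\le\Gamma$} if it admits a continuous map, all of whose fibres are F-spaces, to a countable compact Hausdorff space $Y$ with $\cb(Y)\le\Gamma$.

\begin{proposition}\label{prop:down}
Let $Z$ have height $\le\Gamma$, where $\Gamma$ is a countable ordinal. There is a family of posets $E\to Z$ satisfying the hypotheses of Lemma~\ref{lem:nerve} such that each $N_rE$ admits a continuous map to $(\Gamma+1)^{r+1}$ whose fibres are F-spaces.
\end{proposition}
\begin{proof}
Choose $f:Z\to Y$ as in the definition, and put $\cb(z)=\cb(f(z))$. For $\lambda\le\Gamma$, the set $Z_{\le\lambda}=\{\cb\le\lambda\}$ is open, and we define $Z_{<\lambda}$ likewise. Write
\[Z_{\le\lambda}=\coprod_{m\in\N}f^{-1}(V_m),\]
with the $V_m$ clopen in $Y$ and possibly empty. Let $\mathcal A_m$ be the clopen algebra of $f^{-1}(V_m)$. Let $B_\lambda$ be the Stone space of the clopen algebra $\prod_m\mathcal A_m$ of $Z_{\le\lambda}$; it has weight $\le\mathfrak c$. Restriction of clopen sets gives maps $B_\mu\to B_\lambda$ for $\mu\le\lambda$, and $B_\Gamma=Z$. The map $B_\lambda\to Z$ is a homeomorphism over $Z_{\le\lambda}$, so we regard $Z_{\le\lambda}$ as an open subset of $B_\lambda$.

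The closed set $B_\lambda\setminus Z_{<\lambda}$ is an F-space. Indeed, its clopen algebra is $\prod\mathcal A_m/\bigoplus I_m$, where $I_m$ consists of the clopen sets contained in $Z_{<\lambda}$. The points of rank $\lambda$ in $V_m$ form a compact discrete set, so $\mathcal A_m/I_m$ is the clopen algebra of a finite disjoint union of fibres of $f$. Hence Lemma~\ref{lem:corona} applies.

Let $\mathcal B$ be the closed subset of $\prod_{\lambda\le\Gamma}(B_\lambda\sqcup\{*\})$ consisting of the $x$ such that $x_\Gamma\ne*$ and, for $\mu\le\lambda$, either $x_\mu=*$ or $x_\mu$ maps to $x_\lambda\in B_\lambda$. Let $\theta(x)$ be the least $\mu$ with $x_\mu\ne*$. The map $\theta:\mathcal B\to\Gamma+1$ is continuous, since each set $\{\theta\le\lambda\}$ is clopen. Its fibre over $\lambda$ is $B_\lambda$. Put $x\le y$ if $y_\lambda\in\{*,x_\lambda\}$ for all $\lambda$. This is a closed partial order on the fibres of $x\mapsto x_\Gamma$. The upper bounds of $x$ form a chain, and each is determined by $x$ and its value of $\theta$.

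Now define
\[E=\{x\in\mathcal B:\theta(x)\le\cb(x_\Gamma)\}.\]
Its complement is the union of the open sets $\{\theta>\lambda\}\cap\{x_\Gamma\in Z_{\le\lambda}\}$, so $E$ is closed. Let $z\in Z$ and $\lambda=\cb(z)$. Then $z$ has exactly one preimage in $B_\lambda$, and this preimage defines a greatest element of the fibre $E_z$. Thus the hypotheses of Lemma~\ref{lem:nerve} hold.

The fibre of $\theta|_E$ over $\lambda$ is $B_\lambda\setminus Z_{<\lambda}$. Applying $\theta$ to each term of a chain gives a map $N_rE\to(\Gamma+1)^{r+1}$. Taking the first term embeds the fibre over $(\lambda_0,\dots,\lambda_r)$ as a closed subset of $B_{\lambda_0}\setminus Z_{<\lambda_0}$. So these fibres are F-spaces.
\end{proof}

\begin{proposition}\label{prop:below}
Let $G\to G'$ be $\infty$-connective in $\Shv(\PFin_{\aleph_1})$. If $Z$ has height $\le\Gamma$ for some $\Gamma<\eps$, then $G(Z)\to G'(Z)$ is an equivalence.
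\end{proposition}
\begin{proof}
We use induction on $\Gamma$. If $\Gamma=0$, then $Z$ is an F-space and Lemma~\ref{lem:extend} applies.

Otherwise choose $\delta$ with $\omega^\delta\le\Gamma<\omega^{\delta+1}$, so that $\cb(\Gamma+1)=\delta$. The Cantor--Bendixson rank of a finite product is at most the natural (Hessenberg) sum of the ranks of the factors, and the ordinals below $\omega^\delta$ are closed under natural sums. Since $\delta<\eps$, we have $\delta<\omega^\delta$. Therefore
\[\cb\bigl((\Gamma+1)^{r+1}\bigr)<\omega^\delta\le\Gamma\qquad\text{for all }r.\]
Take $E$ as in Proposition~\ref{prop:down}. The induction hypothesis applies to every $N_rE$, and Lemmas~\ref{lem:extend} and~\ref{lem:nerve} give
\[G(Z)\simeq\Tot G(N_\bullet E)\simeq\Tot G'(N_\bullet E)\simeq G'(Z).\qedhere\]
\end{proof}

\begin{theorem}\label{thm:threshold}
For a light profinite set $Z$, the following are equivalent.
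\begin{enumerate}
\item[(i)] $Z$ is homeomorphic to an ordinal smaller than $\eps$.
\item[(ii)] $G(Z)\to G^{\mathrm{hyp}}(Z)$ is an equivalence for every $G\in\Shv(\PFin_{\aleph_1})$.
\item[(iii)] Every $\infty$-connective map to $Z$ in $\Shv(\PFin_{\aleph_1})$ has a section.
\item[(iv)] Every sheaf $M$ of complexes of $R$-modules on the light site with vanishing homology sheaves has $M(Z)\simeq0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Under (i), $Z$ is countable and, if nonempty, has $\cb(Z)<\eps$. The identity map shows that it has height $\le\cb(Z)$, so (ii) follows from Proposition~\ref{prop:below}. The empty case is trivial.

Under (ii), every $\infty$-connective map induces an equivalence on sections over $Z$, because hypercompletion inverts it. This gives (iii). Applied to the maps $\Omega^\infty(M[m])\to*$ for all $m\in\mathbb Z$, it gives (iv).

Finally, if (i) fails, then both (iii) and (iv) fail by Corollary~\ref{cor:counter}.
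\end{proof}

\end{document}
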